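\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\title{Equivariant deformations and rigidity of self-dual metrics with circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ol}{\overline}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\proofend}{\hfill$\square$}
\newcommand{\vsp}{\vspace{3mm}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\Aut}{\mathrm{Aut}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{example}[prop]{Example}

\begin{document}

\begin{abstract}
For every Joyce metric on $n\CP^2$, $n\ge 3$, we show that a $U(1)$-subgroup of the torus admits an equivariant deformation breaking the torus symmetry exactly when it fixes a sphere of self-intersection at least two, and we compute the dimension of the moduli space.
We then prove that the same criterion holds globally, for all smooth circle actions on $n\CP^2$ and all self-dual metrics of positive scalar curvature.
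The main step is a rigidity theorem. It shows in particular that a compact self-dual manifold of positive scalar curvature, with a circle action whose fixed set is finite and non-empty, is conformal to a Joyce metric.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{J95} D. Joyce constructed, for each effective action of the torus $T=U(1)\times U(1)$ on $n\CP^2$, an $(n-1)$-dimensional family of invariant self-dual metrics.
A. Fujiki \cite{F00} proved that these, with the round $S^4$ as the case $n=0$, are the only compact connected self-dual manifolds with an effective conformal $T$-action and non-zero Euler characteristic.
When $T$ contains a circle acting semi-freely, they belong to the family found earlier by C. LeBrun \cite{LB91}, who also characterized his family by the semi-free action \cite{LB93}.
Much less is known about other circle actions.
The basic question is which of them preserve a self-dual metric with no larger continuous symmetry.

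N. Honda \cite{H-def} answered the local form of this question at the LeBrun metrics with torus action.
For $n\ge3$ he found that exactly $n$ circles in $T$ admit an equivariant deformation which destroys the torus symmetry, with moduli spaces of dimension $3n-6$, $n$ or $n+2$.
For a general Joyce metric he later gave a sufficient condition for such a deformation to exist, under which the twistor spaces are moreover Moishezon \cite{H-mini}.
Examples also come from the equivariant connected sums of Pedersen and Poon \cite{PP95}.
A global answer is known on $3\CP^2$ for metrics of {\em positive type}, that is, conformal to a metric of positive scalar curvature \cite{H-bitan}.

In this note we settle the local question for all Joyce metrics, and the global question for all metrics of positive type.
Let $n\ge3$.
First, {\em a circle $K\subset T$ admits an equivariant deformation of a Joyce metric which destroys the torus symmetry if and only if $K$ fixes a sphere of self-intersection $e\ge2$, and the moduli space then has dimension $n+2e+2d-6$} (Theorem \ref{thm-local}).
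Here $d$ is the number of chains of spheres with finite non-trivial isotropy.
Second, {\em an arbitrary smooth circle action on $n\CP^2$ is the identity component of the conformal group of some self-dual metric of positive type if and only if it fixes a sphere of self-intersection at least two} (Theorem \ref{thm-global}).
In this statement the action is not assumed to extend to a torus, and the metric is not assumed to be near a known one.
The necessity comes from a rigidity theorem, which needs no hypothesis on the topology of the manifold:
{\em if a circle acts on a compact self-dual manifold of positive type, and its fixed set is finite and non-empty or contains a sphere of self-intersection at most one, then the metric is a Joyce metric} (Theorem \ref{thm-rigid}).

For the local result we apply the Lefschetz formula on the twistor space and sum it over a polygon in the Farey tessellation.
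This is a numerical counterpart of the connected sum constructions in \cite{DF89,PP95}.
For rigidity we find two invariant sections of the square root of the anticanonical bundle, and divide their Wronskian by the vector field of the action to get a second vector field.
The last idea has a local precursor in the work of Calderbank \cite{C00}, where two Toda structures on an Einstein--Weyl space yield a symmetry of that space.

On $n\CP^2$ with $n\le4$ the hypothesis of positive type is automatic.
For $n\ge5$ there are self-dual metrics which are not of positive type \cite{LM08}, and we do not know whether the global statements hold without this hypothesis.
We end with some examples.

\section{The torus action on the cohomology of the twistor space}
\noindent\textbf{(2.1)}
Throughout, $M$ is a compact connected oriented 4-manifold and all actions on it are smooth and effective.
Metrics are considered up to conformal equivalence.
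For a self-dual metric $g$ we write $\Aut(g)$ for the group of orientation-preserving conformal transformations and $\Aut_0(g)$ for its identity component.
By the theorem of Obata and Lelong-Ferrand these are compact unless $g$ is the round metric of $S^4$.

Let $Z$ be the twistor space \cite{AHS78}.
The twistor line $L_p$ over $p\in M$ consists of the orthogonal complex structures on $T_pM$ which induce the opposite orientation, and $\Theta_Z|_{L_p}\simeq\mathscr O(2)\oplus\mathscr O(1)^{\oplus2}$.
The space $H^0(\Theta_Z)$ is the complexified Lie algebra of $\Aut(g)$.
Let $F$ be the natural square root of the anticanonical bundle.
As a smooth bundle it is the tangent bundle along the twistor lines, and $\Aut(g)$ acts on it holomorphically.
Suppose that a torus fixes $J\in L_p$ and acts on $(T_pM,J)$ by characters $x,y$.
Then
\begin{equation}\label{eqn-weights}
\text{it acts on $T_JZ$ by $x,\,y,\,xy$, and on $F_J$ by $xy$.}
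\end{equation}

We recall the description of $T$-actions on $n\CP^2$, $n\ge1$ \cite{OR70,J95,F00}.
The non-free orbits form a cycle of spheres $S_1,\dots,S_{n+2}$, and each $S_j$ is fixed pointwise by a circle $K_j\subset T$.
One can choose generators $v_j$ of these circles in $\mathrm{Hom}(U(1),T)\simeq\mathbf Z^2$ so that, with $v_{j+n+2}=-v_j$, the vectors $v_1,\dots,v_{2n+4}$ go once around the origin and
$$
\det(v_j,v_{j+1})=1,\qquad v_{j-1}+v_{j+1}=e_jv_j,\qquad e_j:=S_j\cdot S_j .
$$
Every centrally symmetric sequence going once around the origin with $\det(v_j,v_{j+1})=1$ arises from an action.
At the fixed point $p_j=S_j\cap S_{j+1}$ the torus acts by the two characters dual to the basis $v_j,v_{j+1}$.
The complex structure which these characters define belongs to $L_{p_j}$.
(It gives the orientation in which $S_j$ has self-intersection $-e_j$, as in the toric surface with rays $v_j$.)

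Regard the circles in $T$, or the primitive vectors up to sign, as the vertices of the Farey tessellation of the hyperbolic plane.
Two vertices $u,v$ are joined by an edge when they form a basis, and the two triangles on this edge have third vertices $u+v$ and $u-v$.
Then $K_1,\dots,K_{n+2}$ are the vertices, in cyclic order, of an ideal polygon $P$.
The tessellation cuts $P$ into $n$ triangles by $n-1$ diagonals.
{\em We denote by $d_j$ the number of triangles of $P$ at $K_j$ whose side opposite to $K_j$ is a diagonal.}

To interpret $d_j$, call two reduced fractions $\beta/w$ and $\beta'/w'$, with $w,w'>0$, {\em neighbors} if they differ by $1/ww'$.
Since $1/w+1/w'>1/ww'$,
\begin{equation}\label{eqn-farey}
\text{no integer lies strictly between two neighbors.}
\end{equation}
By a {\em Farey sequence} we mean an increasing sequence of fractions whose consecutive terms are neighbors.
Fix $j$, take coordinates with $v_j=(0,-1)$ and $v_{j+1}=(1,0)$, and put $v_{j+1+i}=(w_i,\beta_i)$ and $x_i=\beta_i/w_i$ for $0\le i\le n$.
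Then $K_j$ is the vertex $\infty$, and the other vertices form a Farey sequence
\begin{equation}\label{eqn-seq}
0=x_0<x_1<\dots<x_n=e_j .
\end{equation}
Conversely, every Farey sequence from $0$ to a positive integer arises in this way.
By \eqref{eqn-farey} all of $0,1,\dots,e_j$ occur in \eqref{eqn-seq}.
So $P$ has exactly $e_j$ triangles at $K_j$, namely the triangles $(\infty,m,m+1)$ with $0\le m<e_j$, and $d_j$ is the number of intervals $(m,m+1)$ which contain some $x_i$.
The isotropy group of $K_j$ at a general point of $S_{j+1+i}$ has order $w_i$.
Hence $d_j$ is the number of maximal chains of spheres along which $K_j$ has finite non-trivial isotropy.

\vsp\noindent\textbf{(2.2)}
In the rest of this section $Z$ is the twistor space of a Joyce metric $g$.
We use two results of Fujiki \cite{F00}: the space $Z$ is Moishezon, and $|F|$ has a real member $S$ which is a smooth toric surface.
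By the first of these and a theorem of Poon \cite{P88}, $g$ is of positive type.
The following facts are well known, and we include a proof for completeness.

\begin{lemma}\label{lem-van}
If $n\ge2$, then $\Aut_0(g)=T$ and $H^2(\Theta_Z)=H^3(\Theta_Z)=0$.
\end{lemma}

\noindent Proof.
A torus acting on $n\CP^2$ has a fixed point, and hence has dimension at most two.
So $T$ is a maximal torus of the compact group $\Aut_0(g)$.
If $\Aut_0(g)\ne T$, some $\gamma\in\Aut_0(g)$ normalizes $T$ and acts on it as a reflection.
Then $\gamma$ permutes the $S_j$ and reverses their cyclic order.
Since $\gamma$ acts trivially on homology and $e_j>0$, the sphere $\gamma S_j$ is equal or adjacent to $S_j$ for every $j$.
For a reflection of a cycle of length $n+2\ge4$, this is possible only if $n=2$ and $\gamma$ exchanges adjacent spheres.
But for $n=2$ the self-intersections are $1,2,1,2$.
Thus $\Aut_0(g)=T$.

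By Serre duality it remains to show that $H^i(\Omega^1_Z\otimes F^{-2})=0$ for $i=0,1$.
For $i=0$ this follows by restricting to twistor lines.
For $i=1$, note first that $S$ contains a twistor line $L$.
Otherwise $S$ would meet each line transversally in two conjugate points, and would be a connected double covering of $n\CP^2$.
By adjunction $L^2=0$ on $S$, so $L$ moves in a pencil on $S$.
The bundles $\Theta_Z$ and $F$ are ample on $L$, hence on the general member of this pencil.
Therefore $H^0((\Omega^1_Z\otimes F^{-k})|_S)=0$ for $k\ge0$.
The sequences
$$
0\lra\Omega_Z^1\otimes F^{-k-1}\lra\Omega_Z^1\otimes F^{-k}\lra(\Omega_Z^1\otimes F^{-k})|_S\lra0,\qquad k=0,1,
$$
now embed $H^1(\Omega^1_Z\otimes F^{-2})$ in the kernel of $H^1(\Omega_Z^1)\ra H^1(\Omega_S^1)$.
The Hodge decomposition holds on a Moishezon manifold, so it is enough to see that
$$
H^2(Z,\mathbf C)=\mathbf C\,c_1(F)\oplus H^2(n\CP^2,\mathbf C)\lra H^2(S,\mathbf C)
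$$
is injective.
A class in the kernel vanishes on $L$, so it lies in the second summand.
That summand injects because $S\ra n\CP^2$ has degree $\pm2$.
\proofend

\vsp\noindent\textbf{(2.3)}
For a primitive vector $v$ there are two characters of $T$ whose kernel is the circle generated by $v$, and they are inverse to each other.
We write $[v]$ for their sum in the representation ring.

\begin{prop}\label{prop-char}
For every Joyce metric on $n\CP^2$, $n\ge2$, the character of $T$ on $H^1(\Theta_Z)$ is
$$
(n-1)+\sum_{j=1}^{n+2}(e_j+d_j-2)\,[v_j].
$$
\end{prop}

\noindent Proof.
For a basis $u,v$ of $\mathbf Z^2$ with dual characters $x,y$, put
$$
f(u,v)=\Phi(x,y)+\Phi(x^{-1},y^{-1}),\quad
\Phi(x,y)=\frac{x+y+xy}{(1-x^{-1})(1-y^{-1})(1-x^{-1}y^{-1})}.
$$
There are two fixed points of $T$ over each $p_j$.
By \eqref{eqn-weights} and the holomorphic Lefschetz formula \cite{AS68},
$$
I:=\sum_i(-1)^i\,\mathrm{ch}\,H^i(\Theta_Z)=\sum_{j=1}^{n+2}f(v_j,v_{j+1}).
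$$
Let $\Delta$ be a Farey triangle and $\sigma$ one of its sides.
Write $\sigma=\{u,v\}$ with signs chosen so that the third vertex of $\Delta$ is $u-v$, and put $f(\sigma,\Delta)=f(u,v)$.
This is well defined since $f(u,v)=f(v,u)=f(-u,-v)$.
As $v_j+v_{j+1}$ lies outside $P$, the term $f(v_j,v_{j+1})$ is $f(\sigma,\Delta)$ for a side $\sigma$ of $P$ and the triangle $\Delta\subset P$ containing it.
Adding and subtracting the terms for the diagonals, we get
\begin{equation}\label{eqn-sum}
I=\sum_{\Delta\subset P}\ \sum_{\sigma\subset\Delta}f(\sigma,\Delta)-\sum_{\text{diagonals }\{u,v\}}\bigl(f(u,v)+f(u,-v)\bigr).
\end{equation}

For a triangle $\Delta$ with vertices $u,v,w$, the inner sum is the Lefschetz sum for the case $n=1$, where the twistor space is the flag manifold.
The expression $f(u,v)+f(u,-v)$ is the Lefschetz sum for $\CP^3$, with $T$ acting on the homogeneous coordinates by $1,x,y,xy$.
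The tangent sheaves of these two manifolds have no higher cohomology.
So the two sums are the characters of $sl(3,\mathbf C)$ and $sl(4,\mathbf C)$, which are
$$
2+[u]+[v]+[w]\qquad\text{and}\qquad 3+2[u]+2[v]+[u+v]+[u-v].
$$
Thus the constant term of \eqref{eqn-sum} is $2n-3(n-1)=3-n$.
The vertex $v_j$ lies on $e_j$ triangles and on $e_j-1$ diagonals, and it is of the form $u\pm v$ for $d_j$ diagonals $\{u,v\}$.
So $[v_j]$ has coefficient $e_j-2(e_j-1)-d_j=2-e_j-d_j$, and no other characters occur.
Finally, $\mathrm{ch}\,H^1(\Theta_Z)=2-I$ by Lemma \ref{lem-van}.
\proofend

\section{Extension of a circle action to a torus action}
\noindent\textbf{(3.1)}
In this section we no longer start from a Joyce metric.
Let $K=U(1)$ act on $M$.
We first describe the fixed set $M^K$ when $b_-(M)=0$.
The description is close to Fintushel's theory of weighted orbit spaces \cite{Fi77}, but we do not assume that $M$ is simply connected.
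For related results on finite cyclic groups see \cite{HT04,B26}.

At an isolated fixed point $p$, let $(a_p,b_p)$ be the weights of $K$ with respect to an invariant complex structure which induces the opposite orientation.
They are non-zero, coprime, and determined up to order and a common sign.
We call $p$ {\em extremal} if $a_pb_p>0$, and a {\em saddle} if $a_pb_p<0$.

Suppose a weight at $p$ has absolute value $w\ge2$.
Then the component through $p$ of the fixed set of $\mathbf Z_w\subset K$ is a surface.
The group $K/\mathbf Z_w$ acts on it semi-freely, because a finite isotropy group acts on its 3-dimensional slice by rotations about one axis.
So the surface is a sphere with the standard rotation.
Its other pole is again an isolated fixed point, since $K$ acts semi-freely near a fixed surface.
Let $\Gamma$ be the graph with the isolated fixed points as vertices and these spheres as edges.
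Each component of $\Gamma$ is a cycle or a path, where a path may be a single vertex.

\begin{lemma}\label{lem-top}
Suppose $b_-(M)=0$ and $M^K\neq\emptyset$.
Then one of the following holds.
\begin{itemize}
\item[(a)] $M^K$ consists of saddles and one surface $\Sigma$, of genus $b_1(M)$.
The graph $\Gamma$ consists of exactly $e=\Sigma\cdot\Sigma$ paths.
For each path there is a Farey sequence $0=x_0<\dots<x_l=1$, with denominators $w_0,\dots,w_l$, such that the $i$-th vertex has weights $(-w_{i-1},w_i)$.
\item[(b)] $M^K$ consists of saddles and one extremal point $p$, and $b_1(M)=0$. Moreover, either
\begin{itemize}
\item[(b1)] $\Gamma$ is a cycle, or
\item[(b2)] $\Gamma$ is a path with at least two vertices, and $p$ is one of its ends, or
\item[(b3)] $p$ has weights $(1,1)$, and the other vertices form one path.
\end{itemize}
\end{itemize}
\end{lemma}

\noindent Proof.
We use the localization formula for the class $1$ and the signature formula for circle actions \cite{AS68}.
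In our conventions they read
\begin{equation}\label{eqn-loc}
-\sum_p\frac1{a_pb_p}=\sum_\Sigma\Sigma\cdot\Sigma,\qquad
\tau(M)=-\sum_p\mathrm{sign}(a_pb_p),
\end{equation}
where $p$ runs over the isolated fixed points and $\Sigma$ over the fixed surfaces.
Let $r$ be the number of extremal points plus the number of fixed surfaces, and let $h$ be the sum of the genera of the surfaces.
The first formula gives $r\ge1$.
The second, together with $\chi(M)=\chi(M^K)$, gives
$$
r-h=\tfrac12\bigl(\chi(M)-\tau(M)\bigr)=1-b_1(M).
$$
The sum of the odd Betti numbers of $M^K$ is at most that of $M$ \cite{Br72}, so $h\le b_1(M)$.
Therefore $r=1$ and $h=b_1(M)$.

Now run through a component of $\Gamma$, with vertices $p_1,\dots,p_l$.
Let $w_{i-1},w_i$ be the absolute values of the weights at $p_i$, where $w_i$ belongs to the edge from $p_i$ to $p_{i+1}$.
For a path we have $w_0=w_l=1$, and the other $w_i$ are at least $2$.
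For a cycle we continue the indices periodically, and all $w_i$ are at least $2$.
Put $\epsilon_i=1$ if $p_i$ is a saddle and $\epsilon_i=-1$ otherwise.

Orient the sphere from $p_i$ to $p_{i+1}$ so that its tangent weights at these points are $w_i$ and $-w_i$.
The normal weights are then $-\epsilon_iw_{i-1}$ and $\epsilon_{i+1}w_{i+1}$, and they are congruent modulo $w_i$.
So there is an integer $c_i$ with
$$
\epsilon_iw_{i-1}+\epsilon_{i+1}w_{i+1}=c_iw_i .
$$
Choose integers $\beta_0,\beta_1$ with $w_0\beta_1-w_1\beta_0=\epsilon_1$, and define the later $\beta_i$ by the same recursion.
By induction $w_{i-1}\beta_i-w_i\beta_{i-1}=\epsilon_i$.
Thus the fractions $x_i=\beta_i/w_i$ are reduced, consecutive ones are neighbors, and
$$
x_i-x_{i-1}=\frac{\epsilon_i}{w_{i-1}w_i}=-\frac1{a_{p_i}b_{p_i}}.
$$
The component therefore contributes $q=x_l-x_0$ to the left side of the first formula in \eqref{eqn-loc}.
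By \eqref{eqn-farey} all the $x_i$ lie in one interval $[m,m+1]$ with $m\in\mathbf Z$, and after a translation we may take $m=0$.
Only the first and last terms for a path lie on the boundary of this interval.

For a cycle we have $x_{i+l}=x_i+q$ for all $i$.
Hence $q=0$, and the cycle must contain an extremal point.
So a component consisting of saddles is a path, with $x_0=0$, $x_l=1$ and $q=1$.
If there is a fixed surface, (a) now follows from \eqref{eqn-loc}.

Otherwise consider the component containing the extremal point $p$.
By \eqref{eqn-loc}, the number of other components is $-q$, so $q$ is $0$ or $-1$.
For a cycle we get (b1).
For a path, exactly one step $x_i-x_{i-1}$ is negative, namely the one at $p$.
If $q=0$, then $l\ge2$ and $x_0=x_l\in\{0,1\}$, so the first or the last step is negative.
This is (b2).
If $q=-1$, then $x_0=1$ and $x_l=0$, so the first and last steps are both negative.
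Hence $l=1$, which is (b3).
\proofend

\vsp
In case (a) we write $d$ for the number of paths with at least two vertices.
For the circle $K_j$ of (2.1) we have $e=e_j$ and $d=d_j$.

\vsp\noindent\textbf{(3.2)}
Let $g$ be a $K$-invariant self-dual metric of positive type on $M$.
The Weitzenb\"ock formula gives $b_-(M)=0$, so Lemma \ref{lem-top} applies.
By Hitchin \cite{Hi80} we have $H^1(\mathscr O_Z)\simeq H^1(M,\mathbf C)$, and positivity implies $H^1(F^{-k})=0$ for $k\ge1$.
Taking $k=3$ and using Serre duality, we get
\begin{equation}\label{eqn-hitchin}
H^2(F)=0.
\end{equation}
By \eqref{eqn-weights} the components of $Z^K$ are as follows.
\begin{itemize}
\item Over an isolated fixed point with weights $(a,b)$, $a+b\ne0$, there are two points. Their tangent weights are $\pm(a,b,a+b)$, and $F$ has weight $\pm(a+b)$ at them.
\item Over a saddle with weights $(1,-1)$ the whole twistor line is fixed. Its normal weights are $(1,-1)$, and $F$ has weight $0$ on it.
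\item Over a fixed surface there are two disjoint curves $C$ and $\ol C$, each diffeomorphic to the surface. Their normal weights are $(1,1)$ and $(-1,-1)$, and $F$ has weights $1$ and $-1$ on them respectively.
\end{itemize}

\begin{prop}\label{prop-sections}
If $M^K$ is finite and non-empty, then $\dim H^0(F)^K\ge2$, and $\dim H^0(F)^K\ge4$ when there is a saddle with weights $(1,-1)$.
If $M^K$ contains a sphere, then $\dim H^0(F)^K\ge4-2d$.
\end{prop}

\noindent Proof.
By \eqref{eqn-hitchin}, $\dim H^0(F)^K$ is at least $\chi^K:=\sum_i(-1)^i\dim H^i(F)^K$.
This number is the constant term of the Lefschetz number of $t\in K$ on $F$.
We expand each term of the Lefschetz formula as a Laurent series in $t^{-1}$.
Let $Y$ be a component of $Z^K$, and split its normal bundle as $N_+\oplus N_-$ according to the signs of the weights.
Then $Y$ contributes to $\chi^K$ the weight zero part of
\begin{equation}\label{eqn-contr}
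(-1)^{\mathrm{rk}\,N_-}\,\chi\bigl(Y,\;F\otimes\det N_-\otimes\mathrm{Sym}^\bullet N_-\otimes\mathrm{Sym}^\bullet N_+^*\bigr).
\end{equation}
If $F\otimes\det N_-$ has negative weight, the contribution is zero.
This disposes of the fixed twistor lines and of all components where $F$ has negative weight.
Three kinds of components remain.

Over an extremal point, with $a,b>0$, the contribution is the number of non-negative integer solutions of
$$
ia+jb+k(a+b)=a+b .
$$
As $a$ and $b$ are coprime, the solutions are $(0,0,1)$ and $(1,1,0)$, together with $(b+1,0,0)$ if $a=1$, and $(0,a+1,0)$ if $b=1$.
So the contribution is $2+\mu$, where $\mu$ is the number of ones in the pair $(a,b)$.

Over a saddle, we may write the tangent weights as $(a,-b,a-b)$ with $a>b>0$.
The contribution is minus the number of non-negative integer solutions of
$$
ia+jb+k(a-b)=a-2b .
$$
A solution has $i=k=0$, so $b$ divides $a$, and hence $b=1$.
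For $b=1$ there is exactly one solution.
So the saddles together contribute $-\nu$, where $\nu$ is the number of saddles at which exactly one weight is $\pm1$.

Over a fixed sphere, the rational curve $C$ with normal bundle $N$ contributes
$$
\chi(C,F\otimes N^*)=2\deg F|_C-\deg N+2=4,
$$
since $2\deg F|_C=2+\deg N$ by adjunction.

If there is a fixed sphere, then $\nu=2d$ and $\chi^K=4-2d$.
If $M^K$ is finite, then $\chi^K=2+\mu-\nu$.
The pair $(\mu,\nu)$ is $(0,0)$ in case (b1) and $(1,1)$ in case (b2).
In case (b3) it is $(2,2)$, unless the path of saddles is a single vertex, when it is $(2,0)$.
The last case is the only one with a saddle of weights $(1,-1)$.
\proofend

\vsp\noindent\textbf{(3.3)}
We now turn two invariant sections into a vector field.

\begin{prop}\label{prop-wronskian}
Suppose $b_1(M)=0$.
Let $s_0,s_1\in H^0(F)^K$ be linearly independent sections, whose restrictions to each pointwise fixed twistor line are linearly dependent.
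Then $K$ is contained in a 2-dimensional torus in $\Aut(g)$.
\end{prop}

\noindent Proof.
This is clear for the round $S^4$, so we assume that $\Aut(g)$ is compact.
Let $X$ be the holomorphic vector field on $Z$ defined by the action.
The Wronskian
$$
\theta=s_0\,ds_1-s_1\,ds_0\in H^0(\Omega^1_Z\otimes F^2)
$$
is well defined and $K$-invariant.
Since $s_1/s_0$ is non-constant and invariant, we have $\theta\ne0$ and $\theta(X)=0$.
As $F^2=\Lambda^3\Theta_Z$, there is a unique $\pi\in H^0(\Lambda^2\Theta_Z)$ such that $\theta(V)=V\wedge\pi$ for all tangent vectors $V$.
Thus $\pi$ is invariant and non-zero, and $X\wedge\pi=0$.

We claim that $\pi$ is a section of the subsheaf $X\wedge\Theta_Z$.
Where $X\ne0$ this is linear algebra.
Near a fixed point we take coordinates in which the action is linear.
At an isolated fixed point the three coefficients of $X$ form a regular sequence, and the claim follows from the exactness of the Koszul complex.
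At a point of a fixed curve we have coordinates $(x,y,z)$ in which, up to a constant, $X=mx\,\partial_x+m'y\,\partial_y$ with $mm'\ne0$.
Write
$$
\pi=A\,\partial_x\wedge\partial_y+(B_1\partial_x+B_2\partial_y)\wedge\partial_z .
$$
The equation $X\wedge\pi=0$ says that $mxB_2=m'yB_1$.
So $B_1\partial_x+B_2\partial_y$ is a holomorphic multiple of $X$, and the second term of $\pi$ lies in $X\wedge\Theta_Z$.
The coefficient $A$ is $\theta(\partial_z)$.
Its restriction to the curve $x=y=0$ is therefore the Wronskian of the restrictions of $s_0$ and $s_1$.
On a fixed twistor line this vanishes by hypothesis.
On any other fixed curve $F$ has non-zero weight, so $s_0$ and $s_1$ themselves vanish there.
Hence $A$ lies in the ideal $(x,y)$.
Since $X\wedge\partial_y=mx\,\partial_x\wedge\partial_y$ and $X\wedge\partial_x=-m'y\,\partial_x\wedge\partial_y$, the claim follows.

The zero set of $X$ has codimension at least two, so the sequence
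$$
0\lra\mathscr O_Z\stackrel{X}{\lra}\Theta_Z\lra X\wedge\Theta_Z\lra0
$$
is exact.
As $H^1(\mathscr O_Z)=0$, there is $X'\in H^0(\Theta_Z)$ with $X\wedge X'=\pi$.
After averaging over $K$ we may take $X'$ invariant.
It is not a multiple of $X$, because $\pi\neq0$.
So the centralizer of $K$ in the compact group $\Aut(g)$ has dimension at least two.
A one-parameter subgroup of the centralizer, not contained in $K$, generates together with $K$ a group whose closure is a torus of dimension at least two.
\proofend

\begin{thm}\label{thm-rigid}
Let $(M,g)$ be a compact connected self-dual 4-manifold of positive type with an effective conformal action of $K=U(1)$.
Suppose that $M^K$ is finite and non-empty, or that it contains a sphere of self-intersection at most one.
Then the action extends to a conformal action of the 2-torus, $M$ is diffeomorphic to $n\CP^2$ for some $n\ge0$, and $g$ is conformally isometric to a Joyce metric.
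\end{thm}

\noindent Proof.
Lemma \ref{lem-top} gives $b_1(M)=0$, and $d\le e\le1$ if there is a fixed sphere.
So $\dim H^0(F)^K\ge2$ by Proposition \ref{prop-sections}.
If no twistor line is pointwise fixed, Proposition \ref{prop-wronskian} applies to any two independent invariant sections.

Suppose that a twistor line $L$ is pointwise fixed.
It lies over a saddle with weights $(1,-1)$, which by itself is a component of $\Gamma$.
Under our hypothesis at most one component of $\Gamma$ consists of saddles.
So $L$ is unique, and $d=0$ if there is a fixed sphere.
Proposition \ref{prop-sections} now gives $\dim H^0(F)^K\ge4$.
Since $\dim H^0(F|_L)=3$, some non-zero invariant section $s_0$ vanishes on $L$, and Proposition \ref{prop-wronskian} applies again.

In both cases $K$ lies in a 2-torus of conformal transformations.
As $\chi(M)=2+b_2(M)\ne0$, Fujiki's theorem \cite[Theorem 1.1]{F00}, stated in the introduction, gives the remaining assertions.
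\proofend

\section{Equivariant deformations, classification of the actions, and examples}
\noindent\textbf{(4.1)}
We first read off the local result from Proposition \ref{prop-char}.
The notation is that of (2.1).

\begin{thm}\label{thm-local}
Let $g$ be any Joyce metric on $n\CP^2$, $n\ge3$, and let $K\subset T$ be a circle.
Then $g$ has arbitrarily small $K$-equivariant self-dual deformations $g'$ with $\Aut_0(g')=K$ if and only if $K=K_j$ for some $j$ with $e_j\ge2$.
In that case the local moduli space of these metrics has dimension
$$
n+2e_j+2d_j-6 .
$$
The number of such circles is at least $n/2+1$ and at most $n$.
\end{thm}

\noindent Proof.
Let $V$ be the real part of $H^1(\Theta_Z)$.
Since $H^2(\Theta_Z)=0$, the Kuranishi family of self-dual structures at $g$ is parametrized by an $\Aut(g)$-invariant neighborhood of $0$ in $V$ \cite{DF89,KK92}.
The local moduli space is its quotient by $\Aut(g)$.
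The conformal group of a member is the stabilizer of the corresponding vector, and the $K$-equivariant deformations correspond to $V^K$.

Put $m_j=e_j+d_j-2$.
By Proposition \ref{prop-char},
$$
V\simeq\mathbf R^{n-1}\oplus\mathbf C^{m_1}\oplus\dots\oplus\mathbf C^{m_{n+2}},
$$
where $T$ acts trivially on $\mathbf R^{n-1}$, and on $\mathbf C^{m_j}$ by a character with kernel $K_j$.
The stabilizer in $T$ of a vector is the intersection of the $K_j$ for which its $j$-th component is non-zero.
The circles $K_j$ are distinct, and $T$ has finite index in $\Aut(g)$.
So the stabilizer in $\Aut(g)$ is one-dimensional exactly when a single one of these components is non-zero, and its identity component is then the corresponding $K_j$.
Thus $K$ occurs if and only if $K=K_j$ with $m_j>0$.
Up to a finite group, the moduli space is the quotient of $\mathbf R^{n-1}\times(\mathbf C^{m_j}\setminus\{0\})$, near the origin, by the free action of $T/K_j$.
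Its dimension is $n+2m_j-2$.

If $e_j=1$, the only triangle at $K_j$ is attached to the rest of $P$ along its opposite side, so $d_j=1$ and $m_j=0$.
If $e_j=2$, the two triangles at $K_j$ do not fill $P$, since $n\ge3$, so $d_j\ge1$ and $m_j>0$.
If $e_j\ge3$, then clearly $m_j>0$.
Finally, a triangulated polygon with more than three vertices has at least two vertices which lie on only one triangle, and no two such vertices are adjacent.
This gives the bounds on the number of circles.
\proofend

\vsp\noindent\textbf{(4.2)}
For the global result we need two more facts.
The first is a case of Fintushel's classification \cite{Fi77}.
We give the argument in order to identify the torus action.

\begin{lemma}\label{lem-ext}
Let $M$ be simply connected, with positive definite intersection form of rank $n\ge1$, and let $K$ act on $M$ with a fixed surface.
Then there is an orientation-preserving diffeomorphism $M\ra n\CP^2$ which carries $K$ to a subgroup $K_j$ of some $T$-action.
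\end{lemma}

\noindent Proof.
By Lemma \ref{lem-top} the surface is a sphere $\Sigma$.
There are $\chi(M)-2=n$ isolated fixed points, arranged in $e$ paths.
Translate the Farey sequences of these paths to $[0,1],[1,2],\dots,[e-1,e]$ and join them.
The result is a sequence \eqref{eqn-seq}, which defines a $T$-action on $M'=n\CP^2$ and a subgroup $K_j$.
We identify $K_j$ with $K$.
The actions of $K$ on $M$ and $M'$ then have the same number $e$, and the same paths with the same weights.

Let $U\subset M$ be the disjoint union of a closed invariant tubular neighborhood of $\Sigma$ and closed invariant regular neighborhoods of the $e$ paths.
The former is the disk bundle of Euler number $e$, with $K$ rotating the fibers.
The latter are linear 4-balls or equivariant plumbings of disk bundles over spheres, and are determined by the weights.
So there is an orientation-preserving equivariant diffeomorphism $\phi$ from $U$ to the corresponding set $U'\subset M'$.

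For a circle action on a simply connected 4-manifold, the orbit space is a simply connected 3-manifold, and the exceptional orbits form open arcs in it which end at isolated fixed points \cite[\S3]{Fi77}.
Hence $K$ acts freely outside the interior of $U$.
The image of $U$ in $M/K$ consists of a collar of the boundary and $e$ disjoint balls.
So $Q=(M\setminus\mathrm{int}\,U)/K$ is a compact simply connected 3-manifold bounded by $e+1$ spheres.
By Perelman's solution of the Poincar\'e conjecture \cite{MT07}, it is $S^3$ with $e+1$ open balls removed.
The same holds for $Q'=(M'\setminus\mathrm{int}\,U')/K$.

Every orientation-preserving diffeomorphism of $S^2$ is isotopic to the identity, so the map $\partial Q\ra\partial Q'$ induced by $\phi$ extends to a diffeomorphism $Q\ra Q'$.
Since $H^2(Q,\mathbf Z)\ra H^2(\partial Q,\mathbf Z)$ is injective, this diffeomorphism matches the Euler classes and lifts to the principal $K$-bundles.
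Over each boundary sphere the lift differs from $\phi$ by a map $S^2\ra U(1)$, which is null-homotopic.
So we can modify the lift to agree with $\phi$, and glue the two maps.
\proofend

\vsp
The second fact is essentially due to Gursky \cite{G99}.

\begin{lemma}\label{lem-pos}
Let $M$ be simply connected, with positive definite intersection form of rank $n\le4$.
Then every self-dual metric on $M$ which is invariant under a circle action is of positive type.
\end{lemma}

\noindent Proof.
Otherwise the conformal class contains a metric of volume one and constant scalar curvature $s\le0$.
This metric is unique, so the generator $\xi$ of the action is a Killing field for it.
The field $\xi$ has a zero, so it is not parallel.
We have $\frac12\Delta|\xi|^2=|\nabla\xi|^2-\mathrm{Ric}(\xi,\xi)$, and $\bigl|\nabla|\xi|^2\bigr|^2\le2|\xi|^2|\nabla\xi|^2$ because $\nabla\xi$ is skew.
Divide the identity by $|\xi|^2+\delta$, where $\delta>0$, and integrate by parts. This gives
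\begin{equation}\label{eqn-bochner}
\int_M\frac{\mathrm{Ric}(\xi,\xi)}{|\xi|^2+\delta}\ \ge\ \int_M\frac{\delta\,|\nabla\xi|^2}{(|\xi|^2+\delta)^2}\ >\ 0 .
\end{equation}
Let $E$ be the trace-free Ricci tensor.
The eigenvalues of $\mathrm{Ric}$ are at most $\frac{\sqrt3}2|E|+\frac s4$, so letting $\delta\ra0$ we get $\int_M|E|\ge|s|/\sqrt{12}$.
On the other hand, the Gauss--Bonnet and signature formulas give
$$
0\le4-n=2\chi(M)-3\tau(M)=\frac1{8\pi^2}\int_M\Bigl(\frac{s^2}{12}-|E|^2\Bigr).
$$
By the Cauchy--Schwarz inequality $|E|=|s|/\sqrt{12}$ everywhere.
Then $\mathrm{Ric}\le0$, which contradicts \eqref{eqn-bochner}.
\proofend

\begin{thm}\label{thm-global}
Let $M$ be a compact simply connected smooth 4-manifold with positive definite intersection form of rank $n\ge3$, for example $n\CP^2$.
Let $K=U(1)$ act smoothly and effectively on $M$.
\begin{itemize}
\item[(i)] There is a $K$-invariant self-dual metric of positive type if and only if the action extends to an effective action of the 2-torus.
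\item[(ii)] There is a self-dual metric $g$ of positive type with $\Aut_0(g)=K$ if and only if $K$ fixes pointwise a sphere of self-intersection $e\ge2$.
In that case such metrics arise as small deformations of a Joyce metric, with a local moduli space of dimension $n+2e+2d-6$.
In all other cases every $K$-invariant self-dual metric of positive type is a Joyce metric.
\end{itemize}
If $n\le4$, both statements remain true with the words ``of positive type'' deleted.
\end{thm}

\noindent Proof.
As $\chi(M)\ne0$, the fixed set is non-empty.
By Lemma \ref{lem-top} it is finite or contains a sphere.
If it contains no sphere of self-intersection at least two, Theorem \ref{thm-rigid} shows that every invariant self-dual metric of positive type is a Joyce metric whose torus contains $K$.

If it contains such a sphere, Lemma \ref{lem-ext} identifies $K$ with a subgroup $K_j$ of a torus action on $n\CP^2$, with $e_j=e\ge2$ and $d_j=d$.
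Apply Theorem \ref{thm-local} to any Joyce metric for this action.
The resulting deformations are of positive type, because this is an open condition.
This proves (ii) and the necessity in (i).

Conversely, if the action extends to the torus, then $M$ is $n\CP^2$ by \cite{OR70}, and the Joyce metrics give the sufficiency in (i).
The last assertion follows from Lemma \ref{lem-pos}.
\proofend

\vsp\noindent\textbf{(4.3)}
We close with some examples.

\begin{example}{\rm
The LeBrun metrics with torus action correspond to the sequence $x_i=i$, for which all triangles of $P$ share one vertex.
At this vertex $(e,d)=(n,0)$.
Its two neighbors on the boundary of $P$ have $e=1$.
The next two vertices have $(e,d)=(2,1)$, and the other $n-3$ have $(e,d)=(2,2)$.
So Theorem \ref{thm-local} gives $n$ circles, with moduli spaces of dimensions $3n-6$, $n$ and $n+2$.
This is the main result of \cite{H-def}.
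Theorem \ref{thm-global} adds that every other circle in this torus preserves no self-dual metric of positive type except Joyce metrics, whether or not the metric is close to LeBrun's.
}\end{example}

\begin{example}{\rm
By the proof of Lemma \ref{lem-ext}, a circle action on $n\CP^2$ with a fixed sphere is determined by the unordered collection of the sequences $(w_0,\dots,w_l)$ of its paths, each taken up to reversal.
For $l=1,2,3$ the only sequences are $(1,1)$, $(1,2,1)$ and $(1,2,3,1)$.
Hence, with no assumption on the scalar curvature, exactly two circle actions on $3\CP^2$ and exactly four on $4\CP^2$ occur as $\Aut_0(g)$ for a self-dual metric $g$.
For $n=3$ they correspond to the partitions $1+1+1$ and $2+1$, in agreement with \cite{H-bitan}.
For $n=4$ they correspond to $1+1+1+1$, $2+1+1$, $2+2$ and $3+1$, and the local moduli spaces have dimensions $6$, $6$, $6$ and $4$.
}\end{example}

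\begin{example}{\rm
We always have $e+d\le n$, so the dimension in Theorem \ref{thm-global} is at most $3n-6$.
Equality holds exactly when every finite isotropy group has order at most two.
For instance, let $n=2k\ge4$ and $x_i=i/2$.
Then $e=d=k$, and we obtain a family of non-LeBrun metrics of the same dimension as LeBrun's family.
For $k\ge3$ this action differs from all those in \cite{H-def}, which have $d\le2$.
}\end{example}

\end{document}
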